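\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Global properties of multi-scale entangled states that can be efficiently computed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-scale entanglement renormalization ansatz (MERA) gives efficient access to observables supported on a few sites. We show that in two dimensions it also gives efficient access to product observables on the whole lattice. The overlap of any two MERA on $N$ sites with bounded bond dimension, and their matrix element of any product of single-site operators of norm at most one, can be computed to additive error $\epsilon$, phase included, in deterministic time ${\rm poly}(N)\,\epsilon^{-3}$. Exact contraction takes time $\exp O(\sqrt N)$. In $D\geq3$ dimensions the same method lowers the exponent from $N^{1-1/D}$ to $N^{1-2/D}$, and a second method evaluates products of positive operators in time $N^{O(\log(N/\epsilon))}$.
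\end{abstract}

\maketitle

The usefulness of a tensor network depends on which properties of the state can be extracted from it. For the multi-scale entanglement renormalization ansatz (MERA) \cite{mera,er,schemes}, Vidal showed that the reduced density matrix of $k$ out of $N$ sites can be obtained exactly, in any dimension $D$, at a cost logarithmic in $N$ and exponential in $k$ \cite{mera}. Many quantities of interest, however, involve all the sites. Examples are the fidelity between two states, disorder parameters, the probability of a measurement record and the distribution of the total magnetization. Their causal cone is the entire network.

In 1D such quantities can still be computed in polynomial time, by turning the MERA into a matrix product state (MPS) \cite{lcp}. In 2D this is possible when the tensors cancel away from a curve, as they do for the R\'enyi entropies of a compact region \cite{renyi}. Otherwise the best general guarantee we know of is exact contraction, in time $\exp O(N^{1-1/D})$ \cite{ms,bke}. Much more is known about circuits of {\em constant} depth, once an additive error is accepted. Bravyi, Gosset and Movassagh estimate product observables of such circuits in randomized polynomial time in 2D, and in time $\exp O(N^{1/3})$ in 3D \cite{bgm}. Output probabilities were then estimated in quasi-polynomial time \cite{cc,bgl}, and recently in polynomial time for any connectivity \cite{cgnrt}. These algorithms use the fact that each output is correlated with only a few others. A MERA has logarithmic depth, contains gates of every range, and can correlate every pair of sites.

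Here we extend the efficient simulation of a MERA from local to global quantities. Our main result, Theorem 1, is a deterministic polynomial-time algorithm for overlaps and product observables in 2D. It needs no assumption of a gap, decay of correlations, symmetry or randomness. Theorem 2 treats positive product observables in every dimension, in quasi-polynomial time. The first algorithm is a boundary MPS sweep \cite{vc}, performed in causal order as in Ref.~\cite{napp} and compressed by soft thresholding \cite{ccs,bs}. Its new ingredient is a proof that the boundary vector can always be compressed (Lemma 2). Low-rank approximations of cuts were used for constant depth in Ref.~\cite{cc}. The second algorithm works in a subspace with few excitations, as does Ref.~\cite{bgl}. Its new ingredient is a concentration bound that needs no independence (Lemma 4).

Let the lattice be $\{1,\dots,L\}^D$, with $D\geq2$ fixed, $N=L^D$ and $T=\lceil\log_2L\rceil$. We use a definition that covers the usual MERA schemes at once. Consider an acyclic network of isometries whose wires have dimension $\chi\geq2$. Every tensor emits at least one wire. Every wire is emitted by a tensor, and either enters another tensor or is open and ends at a site. The {\em shadow} $\sh(\cdot)$ of a tensor or wire is the set of sites that can be reached from it by following wires forward. Thus a tensor $g$ belongs to the causal cone of site $s$ when $s\in\sh(g)$. A cube with $2^\tau$ sites per side is called a $\tau$-cube. The network is a {\em MERA of width $m$} if each site carries at most $m$ open wires and each tensor has a {\em level} $\tau\in\{0,\dots,T\}$ such that:

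($i$) the shadow of a tensor of level $\tau$ fits in a $\tau$-cube;

($ii$) the tensors of level $\tau$ whose shadows meet a given $\tau$-cube emit at most $m$ wires altogether.

In a scheme that rescales lengths by a factor $b$, the shadows in layer $j$ have side at most $Cb^j$ for some constant $C$. Choosing $\tau=\min(T,\lceil\log_2Cb^j\rceil)$ gives a width independent of $N$. Geometrically local circuits of constant depth also qualify. A periodic lattice is reduced to an open one by folding each coordinate, $x\mapsto\min(x,L+1-x)$, which multiplies $m$ by at most $2^D$.

Below, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, $\|\cdot\|_\infty$ is the operator norm, and $0<\epsilon\leq1$. Time is counted in arithmetic operations, with the usual cubic cost for matrix decompositions. Constants in $O(\cdot)$ depend only on $D$ in the statements that follow.

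We first study $\bra\Psi O\ket\Phi$, where $\ket\Psi$ and $\ket\Phi$ are MERA on the same open wires, possibly with different networks, and
\begin{equation}\label{eq:O}
O=\bigotimes_sO^{[s]},\qquad\|O^{[s]}\|_\infty\leq1 .
\end{equation}
We append the $O^{[s]}$ to $\ket\Phi$ as tensors of level 0, and let $m$ denote the resulting width, which has at most doubled. Every tensor still has operator norm at most one, and receives no more wires than it emits.

Joining the open wires produces a single circuit. The {\em ket} tensors, those of $O\ket\Phi$, act first. The {\em bra} tensors, the adjoints of those of $\ket\Psi$, follow in reverse order. We call the two ends of a wire, in this time order, its {\em source} and its {\em target}. Shadows, and the word ``emit'', continue to refer to the original direction within each MERA, so a joined wire is emitted by both of its ends. A wire $w$ with source $g$ and target $h$ is of one of three kinds:
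\begin{equation}\label{eq:kinds}
\begin{array}{ll}
\text{ket to ket:}&\sh(g)\supseteq\sh(w)=\sh(h),\\
\text{ket to bra:}&\sh(g)\supseteq\sh(w)\subseteq\sh(h),\\
\text{bra to bra:}&\sh(g)=\sh(w)\subseteq\sh(h).
\end{array}
\end{equation}
In the second case $\sh(w)$ is a single site.

Let $x$ and $y$ be the first two lattice coordinates. We sweep along $y$. At stage $t\in\{0,\dots,L\}$, a ket tensor is {\em done} if its shadow meets the region $y\leq t$, and a bra tensor is done if its shadow is contained in that region. By Eq.~(\ref{eq:kinds}), whenever the target of a wire is done, so is its source. The done tensors therefore form a circuit without inputs. Its output $\alpha_t$ is a vector on the {\em frontier}, the set of wires whose source is done and whose target is not. We have
\begin{equation}\label{eq:sweep}
\alpha_0=1,\quad\alpha_t=G_t\alpha_{t-1},\quad\alpha_L=\bra\Psi O\ket\Phi ,
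\end{equation}
where $G_t$ consists of the tensors added at stage $t$. In particular $\|G_t\|_\infty\leq1$.

Say that a tensor {\em straddles} if its shadow meets both $y\leq t$ and $y>t$. Every frontier wire is emitted by a straddling tensor. For the first kind of wire in Eq.~(\ref{eq:kinds}) this is the source, and for the third it is the target. For the second kind it is the source if the site has $y>t$, and the target otherwise.

We place every tensor and wire in a {\em column}, namely the least value of $x$ in its shadow. Then $\alpha_t$ is a state of a chain of $L$ columns. To study the cut after column $a$, set $p=(a+\frac12,t+\frac12)$. Call a tensor of level $\tau$ {\em near} if its shadow contains a site with $|x-p_x|\leq2^\tau$ and $|y-p_y|\leq2^\tau$, and {\em far} otherwise. Call a wire {\em special} if a near tensor emits it, and {\em ordinary} otherwise. The sites in question are covered by $4\lceil L/2^\tau\rceil^{D-2}$ $\tau$-cubes. By ($ii$), the two networks together contain at most
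\begin{equation}\label{eq:n0}
n_0=8m\sum_{\tau=0}^{T}\lceil L/2^\tau\rceil^{D-2}
\end{equation}
special wires. We write $\Lambda=\chi^{n_0}$. For $D=2$ we have $n_0=8m(T+1)$, so $\Lambda$ is polynomial in $N$. For $D\geq3$ we have $n_0=O(mL^{D-2})$.

The exact Schmidt rank of $\alpha_t$ need not be bounded in terms of $\Lambda$, because the bra tensors act as a postselection that can entangle the two sides of the cut. However, a postselection that creates much entanglement also makes the vector short. The following lemma quantifies this.

{\bf Lemma 1:} If $\|X\|,\|E\|,\|Y\|\leq1$, then for every integer $r\geq0$ the product $XEY$ is within distance $1/(r+1)$ of a matrix of rank at most $2r$.

{\bf Proof:} Write $X=X_r+X'$, where $X_r$ retains the $r$ largest singular values. Then $\|X'\|_\infty^2\leq1/(r+1)$. Do the same for $Y$. The matrix $XEY-X'EY'=X_rEY+X'EY_r$ has rank at most $2r$, and $\|X'EY'\|\leq\|X'\|_\infty\|E\|\|Y'\|_\infty\leq1/(r+1)$. $\square$

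{\bf Lemma 2:} For every $t$, every cut $a$ and every integer $R\geq1$, the vector $\alpha_t$ is within distance $2\Lambda^2/R$ of a vector of Schmidt rank at most $R$ across that cut.

{\bf Proof:} Consider the two wedges of sites
\begin{equation}
W_\pm=\{\,s:\ \pm(x-p_x)>|y-p_y|\,\}.
\end{equation}
We need two geometric facts about a tensor of level $\tau$.

(a) If its shadow meets both wedges, it is near. Indeed, the shadow then has sites on both sides of $p_x$. By ($i$), a site of the shadow in $W_-$ obeys $|y-p_y|<|x-p_x|<2^\tau$.

(b) If it is far and straddles, its shadow lies in a single wedge. Indeed, straddling and ($i$) give $|y-p_y|<2^\tau$ for every site of the shadow. Since the tensor is far, every such site has $|x-p_x|>2^\tau$ and so belongs to a wedge. By (a), it is always the same wedge.

Now divide the done tensors into three groups. The group $\Gamma_\pm$ contains the far ket tensors whose shadows {\em meet} $W_\pm$, and the bra tensors whose shadows {\em lie inside} $W_\pm$. These two groups are disjoint by (a). The remaining done tensors form $\Gamma_0$. The groups have two properties.

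(c) An ordinary wire with target in $\Gamma_\pm$ has its source in $\Gamma_\pm$. The source is done because the target is. If the source is a ket tensor, it emits the wire and is thus far, and its shadow meets $W_\pm$ by the first two lines of Eq.~(\ref{eq:kinds}). If it is a bra tensor, its shadow lies inside $W_\pm$ by the third line.

(d) An ordinary frontier wire has its source in $\Gamma_-$ if it is to the left of the cut, and in $\Gamma_+$ if it is to the right. Such a wire $w$ is emitted by a far straddling tensor, so $\sh(w)$ lies in one wedge by (b), and this wedge determines its side of the cut. Its source is either a far ket tensor whose shadow contains $\sh(w)$, or a bra tensor whose shadow equals $\sh(w)$.

Insert $\sum_i\ket i\bra i$ on every special wire with a done source. This expresses $\alpha_t$ as a sum of at most $\Lambda$ terms. In each term the special frontier wires are in a product basis state, which does not affect the Schmidt coefficients. The rest of the term is a circuit with ordinary wires only. Its tensors still have operator norm at most one, since fixing an index cannot increase that norm.

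By (c), $\Gamma_-$ and $\Gamma_+$ are now separate circuits without inputs, so each prepares a vector of norm at most one. By (c) and (d), the first vector lives on the left frontier wires and on wires leading into $\Gamma_0$. Regard it as a matrix $X$ with these two sets of indices. The second vector likewise defines a matrix $Y$ between other wires leading into $\Gamma_0$ and the right frontier wires. Again by (c) and (d), no ordinary wire leaves $\Gamma_0$. Hence $\Gamma_0$ is a linear functional of norm at most one on the wires it receives, that is, a matrix $E$ with $\|E\|\leq1$. The term equals $XEY$.

Apply Lemma 1 to each term with $r=\lfloor R/(2\Lambda)\rfloor$. The approximations add up to a matrix of rank at most $2r\Lambda\leq R$, and the total error is at most $\Lambda/(r+1)\leq2\Lambda^2/R$. $\square$

Lemma 2 concerns the exact vectors $\alpha_t$, whereas an algorithm holds only approximations to them. The standard bound for MPS truncation allows the accumulated error to be multiplied at every stage. To prevent this we use {\em soft thresholding}, the map $S_\mu$ that replaces each singular value $\sigma$ of a matrix by $\max(\sigma-\mu,0)$. The properties we need are known \cite{ccs,bs}, and we include their short proof.

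{\bf Lemma 3:} Let the matrix $\alpha$ be within distance $\delta/2$ of a matrix of rank at most $R$. Let $\|\beta-\alpha\|\leq\eta$ and $\mu=\delta/(2\sqrt R)$. Then
\begin{align}
\|S_\mu\beta-\alpha\|&\leq\eta+\delta,\label{eq:err}\\
\rank S_\mu\beta&\leq R\,[1+(1+2\eta/\delta)^2].\label{eq:rank}
\end{align}

{\bf Proof:} Put $C_\beta=\beta-S_\mu\beta$, so that $\|C_\beta\|_\infty\leq\mu$. The number $\tr[(S_\mu\beta)^\dagger C_\beta]$ is $\mu$ times the trace norm of $S_\mu\beta$. Therefore $\re\tr[(S_\mu\beta)^\dagger(C_\beta-C_\alpha)]\geq0$. Adding the same inequality with $\alpha$ and $\beta$ exchanged shows that the inner product of $S_\mu\beta-S_\mu\alpha$ and $C_\beta-C_\alpha$ has nonnegative real part. These two matrices sum to $\beta-\alpha$, so $\|S_\mu\beta-S_\mu\alpha\|\leq\eta$. Moreover
\[
\|S_\mu\alpha-\alpha\|^2=\sum_i\min(\sigma_i(\alpha),\mu)^2\leq R\mu^2+\frac{\delta^2}4\leq\delta^2 ,
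\]
which proves Eq.~(\ref{eq:err}). Finally, $\sum_{i>R}\sigma_i(\beta)^2\leq(\eta+\delta/2)^2$. Thus at most $R+(\eta+\delta/2)^2/\mu^2$ singular values of $\beta$ exceed $\mu$, which is Eq.~(\ref{eq:rank}). $\square$

{\bf Theorem 1:} Let $\ket\Psi$ and $\ket\Phi$ be MERA of width $m$, and let $O$ be as in Eq.~(\ref{eq:O}). The complex number $\bra\Psi O\ket\Phi$ can be computed deterministically to additive error $\epsilon$ in time
\begin{equation}
\begin{array}{ll}
N^{O(m\log\chi)}\,\epsilon^{-3}&\text{for }D=2,\\[2pt]
\chi^{O(mN^{1-2/D})}\,\epsilon^{-3}&\text{for }D\geq3.
\end{array}
\end{equation}

{\bf Proof:} Set $\delta=\epsilon/L^2$, $R=\lceil4\Lambda^2/\delta\rceil$ and $\mu=\delta/(2\sqrt R)$. Keep an unnormalized MPS $\beta$ on the $L$ columns, starting from $\beta=1$. For $t=1,\dots,L$, apply $G_t$ to $\beta$, and then apply $S_\mu$ across each of the $L-1$ cuts in turn. To apply $S_\mu$, move the orthogonality center of the MPS to the cut and modify the singular values found there. This enlarges no other bond. At the end $\beta$ is a number, which we output.

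By Lemma 2, each $\alpha_t$ satisfies the hypothesis of Lemma 3 at every cut. Applying $G_t$ does not increase the error, and each thresholding increases it by at most $\delta$. There are fewer than $L^2$ thresholdings, so the error never exceeds $\epsilon$. By Eq.~(\ref{eq:rank}), the bond dimension at the end of each stage is at most
\begin{equation}
B=10L^4R=O(\Lambda^2L^6/\epsilon).
\end{equation}

It remains to bound the cost of applying $G_t$. Suppose that the interval spanned by the $x$ coordinates of a tensor's shadow contains $a$, and that the interval spanned by its $y$ coordinates contains $t$. Then the tensor is near $p=(a+\frac12,t+\frac12)$, by ($i$). We use this observation three times.

First, a frontier wire in column $a$ is emitted by a straddling tensor whose shadow meets that column. The wire is therefore special, and each site of the MPS has dimension at most $\Lambda$.

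Second, the shadow of every tensor of $G_t$ contains a site with $y=t$. The tensors of $G_t$ placed in column $a$ are thus near, and they have at most $2n_0$ legs in total.

Third, let each leg of a tensor $g$ of $G_t$ run from the column of $g$ to the column of the corresponding wire. Both columns meet $\sh(g)$, and they coincide unless $g$ emits the wire. So a leg crosses cut $a$ only if $g$ is near and emits the wire. At most $n_0$ legs do so.

Hence $G_t$ is a matrix product operator of bond dimension at most $\Lambda$, and each of its site tensors involves $O(n_0)$ wires and can be formed directly. The whole sweep costs $(L\Lambda)^{O(1)}B^3$ operations. Equation~(\ref{eq:n0}) gives the stated times. $\square$

For $D\geq3$ the bound of Theorem 1 is exponential in a power of $N$. We now remove this dependence for expectation values $\bra\Psi O\ket\Psi$ with $0\leq O^{[s]}\leq1$. These include the probability of any outcome of single-site measurements on any set of sites.

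Append to each site the level-0 isometry
\[
\ket v\mapsto\sqrt{O^{[s]}}\ket v\ket0+\sqrt{1-O^{[s]}}\ket v\ket1 .
\]
The result is a MERA of width at most $2m+1$, and we keep the symbols $\ket\Psi$ and $m$ for it. Let $P^{[s]}$ project the new wire of site $s$ onto $\ket0$, and put $P=\prod_sP^{[s]}$. The number to be computed is $q=\|P\ket\Psi\|^2$.

{\bf Lemma 4:} Let $\{\nu_c\}$ be projectors that act on disjoint sets of sites and annihilate a unit vector $\ket\Psi$. Let $P$ be a product of single-site projectors. Then
\begin{equation}\label{eq:moment}
\bra\Psi P\,2^{\sum_c\nu_c}P\ket\Psi\leq1 .
\end{equation}

{\bf Proof:} Write $P=P'\prod_cP_c$, where $P_c$ collects the factors on the sites of $\nu_c$ and $P'$ collects the rest. For a set $J$ of indices define
\[
\nu_J=\prod_{c\in J}\nu_c,\qquad\Pi_J=P'\prod_{c\notin J}P_c\prod_{c\in J}(1-P_c).
\]
Expand the last product in $\nu_J\Pi_J\ket\Psi$. If a term lacks the factor $P_c$ for some $c\in J$, then $\nu_c$ commutes with all its other factors and annihilates $\ket\Psi$. Only one term survives, so
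\[
\nu_J\Pi_J\ket\Psi=(-1)^{|J|}\nu_JP\ket\Psi .
\]
The projectors $\Pi_J$ are mutually orthogonal, and $2^{\sum_c\nu_c}=\sum_J\nu_J$. The left side of Eq.~(\ref{eq:moment}) is therefore $\sum_J\|\nu_JP\ket\Psi\|^2\leq\sum_J\|\Pi_J\ket\Psi\|^2\leq1$. $\square$

{\bf Theorem 2:} Let $\ket\Psi$ be a MERA of width $m$ in any fixed dimension, and let $0\leq O^{[s]}\leq1$. Then $\bra\Psi O\ket\Psi$ can be computed deterministically to additive error $\epsilon$ in time $N^{O(m\log\chi\,\log(N/\epsilon))}$.

{\bf Proof:} Complete each isometry to a unitary gate by adding ancilla inputs in state $\ket0$. Then $\ket\Psi=Q\ket{0\cdots0}$ for a unitary circuit $Q$. The vectors $Q\ket z$, with $z$ a string of ancilla values, form an orthonormal basis.

Subdivide $\{1,\dots,2^T\}^D$ into the usual tree of dyadic cubes. Assign each tensor of level $\tau$, with its ancillas, to one dyadic $\tau$-cube that meets its shadow. By ($ii$), each cube receives at most $m$ ancillas. Call a cube $c$ {\em occupied} in $z$ if $z$ is nonzero on some ancilla assigned to $c$ or to a descendant of $c$. Let $\nu_c$ project onto the span of the corresponding vectors $Q\ket z$.

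Clearly $\nu_c\ket\Psi=0$. Also, $1-\nu_c$ is the product of the operators $Q\ket0\bra0Q^\dagger$ for those ancillas, and each of these acts within the shadow of its tensor. By ($i$), $\nu_c$ thus acts within the cube concentric with $c$ and of three times its side. Sort the dyadic cubes into $M=3^D(T+1)$ classes, according to their level and to their position indices modulo 3. Within a class the $\nu_c$ have disjoint supports, so Lemma 4 applies.

Let $k=\lceil\log_2(MN/\epsilon^2)\rceil$. Let ${\cal S}$ be spanned by the $Q\ket z$ with at most $k$ occupied cubes in each class, and let $\ket e$ be the component of $P\ket\Psi$ orthogonal to ${\cal S}$. Markov's inequality applied to Eq.~(\ref{eq:moment}), followed by a sum over classes, gives
\begin{equation}\label{eq:tail}
\|e\|^2\leq M2^{-k}\leq\epsilon^2/N .
\end{equation}

The subspace ${\cal S}$ is small. For $z\neq0$ the occupied cubes form a subtree that contains the root and has at most $Mk$ nodes. To specify $z$, traverse this subtree depth first, recording at each node its ancilla values and which of its children are occupied. This enumerates the basis of ${\cal S}$ and shows that
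\begin{equation}\label{eq:dim}
\dim{\cal S}\leq1+\big(2^{2^D}\chi^m\big)^{Mk}=N^{O(km\log\chi)} .
\end{equation}

Now set $H=\sum_s(1-P^{[s]})$ and $A=1+H/\epsilon$. We output
\begin{equation}
\tilde q=\max_{v\in{\cal S}}F(v),\quad F(v)=2\re\braket\Psi v-\bra vA\ket v .
\end{equation}
The eigenvalues of $H$ are integers between 0 and $N$, and $P$ projects onto its kernel. Maximizing over all vectors gives $\tilde q\leq\bra\Psi A^{-1}\ket\Psi\leq q+\epsilon$. For a lower bound take $\ket v=P\ket\Psi-\ket e$. We have $AP=P$ and $\bra eP\ket\Psi=\|e\|^2$, and also $\braket\Psi e=0$ because $\ket\Psi\in{\cal S}$. Hence
\[
F(v)=q+2\|e\|^2-\bra eA\ket e\geq q-\frac N\epsilon\|e\|^2\geq q-\epsilon ,
\]
by Eq.~(\ref{eq:tail}). Thus $|\tilde q-q|\leq\epsilon$.

Finding $\tilde q$ amounts to solving a linear system whose matrix is $A$ compressed to ${\cal S}$. Each operator $Q^\dagger P^{[s]}Q$ involves only the causal cone of $s$, which has at most $m(T+1)$ wires by ($ii$). Every matrix entry is therefore obtained in time $N^{O(m\log\chi)}$. Together with Eq.~(\ref{eq:dim}), this proves the time bound. $\square$

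We turn to some consequences of Theorem 1 for $D=2$, with $m$ and $\chi$ fixed. With $O=1$ it gives the fidelity of two MERA, even if they use different coarse-graining schemes. With $\ket\Phi=\ket\Psi$ it gives $k$-point correlators at a cost independent of $k$. It also gives the full distribution of a sum $K=\sum_sK^{[s]}$ of single-site observables, when the spectrum of $K$ lies in $\{0,\dots,n-1\}$ with $n$ polynomial in $N$. Each $e^{2\pi ijK/n}$ is a product operator. By Parseval's identity, computing these $n$ expectation values to error $\epsilon/\sqrt n$ determines the distribution to error $\epsilon$ in the $\ell_1$ norm.

Because phases are included, the class of states that can be simulated also grows. Consider a superposition $\ket\Theta=\sum_ic_i\ket{\Psi_i}$ of 2D MERA, and let $\kappa=\sum_i|c_i|/\|\Theta\|$. Compute all $\bra{\Psi_i}O\ket{\Psi_j}$ and $\braket{\Psi_i}{\Psi_j}$ to error $\epsilon/(4\kappa^2)$. Then $\bra\Theta O\ket\Theta$ and $\braket\Theta\Theta$ are each known to within $\epsilon\|\Theta\|^2/4$, and their ratio to within $\epsilon$. This takes polynomial time whenever $\kappa$ and the number of terms are polynomial. An example is the projection of a periodic MERA onto a momentum sector, which is a combination of its $N$ translates with $\sum_i|c_i|=1$. The squared norms of the $N$ projections sum to one, so at least one of these exact momentum eigenstates has $\kappa^2\leq N$.

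The error in both theorems is additive, as it is when the same quantities are estimated by running the circuits on a quantum computer. Relative error should not be expected. Our definition includes all 2D local circuits of constant depth, and for them approximation to relative error is $\#$P-hard, even for positive observables \cite{bgm,hard}. We also note that the exponents obtained here are large. On the subclass of constant-depth circuits, the algorithm of Ref.~\cite{bgm} scales better than Theorem 1, although it is randomized, and that of Ref.~\cite{cgnrt} scales better than Theorem 2.

We close with two questions that are left open. The first is whether Theorem 2 can be made polynomial, perhaps by a multi-scale version of the cluster expansion of Ref.~\cite{cgnrt}. The second is whether general overlaps of MERA can be estimated in polynomial time for $D\geq3$. There the frontier is at least two-dimensional, so a representation of $\alpha_t$ other than an MPS would be needed.

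\end{document}
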